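\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}
\newtheorem{example}[teo]{Example}
\newtheorem{conjecture}[teo]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf\Large On generic unique continuation for Pucci's equation\\ and other nondifferentiable elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
We prove that a generic solution of Pucci's extremal equation in dimension $N\ge3$ is determined, among all solutions, by its values on any set of positive measure, provided the ellipticity ratio is below a dimensional constant. More precisely, every solution belongs to a finite dimensional family of solutions, almost every member of which has this property and has a regular switching set outside a closed set of dimension at most $N-5/4$. The result also covers Bellman--Isaacs equations close to Laplace's equation with finitely many controls in general position. For convex operators that are smooth away from the origin, we obtain generic unique continuation with no restriction on the ellipticity constants.

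\medskip\noindent{\bf Keywords.} Unique continuation; Pucci operator; Bellman equation; Generic regularity.

\medskip\noindent{\bf MSC2020.} 35B60, 35J60, 35B65, 35R35.}

\section{Introduction and main results}

This paper concerns unique continuation principles (UCP) for viscosity solutions of
\begin{equation}\label{eq}
F(D^2u)=0\quad\text{in }\Omega .
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain, $N\ge3$, and $F$ is a uniformly elliptic function on the space $\Sy$ of symmetric matrices, with $F(0)=0$. The main examples are Pucci's extremal operators, which in terms of the eigenvalues $e_i$ of $X$ read
\begin{equation}\label{pucci}
\mathcal M^\pm_{\lambda,\Lambda}(X)=\frac{\Lambda+\lambda}{2}\Big(\tr X\pm\kappa\sum_{i=1}^N|e_i|\Big),\qquad \kappa=\frac{\Lambda-\lambda}{\Lambda+\lambda}.
\end{equation}

The difference of two solutions of \eqref{eq} is governed by a linear elliptic equation with measurable coefficients. In the plane this is enough for UCP, by the theory of Bers and Nirenberg \cite{BN}. For $N\ge3$ the linear theory asks for Lipschitz coefficients \cite{H}. The counterexamples of Pli\'s \cite{Pl} and Miller \cite{Mi} have H\"older coefficients, so that, after localization, linear UCP fails for principal parts arbitrarily close to the Laplacian.

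Armstrong and Silvestre \cite{AS} proved that a solution of \eqref{eq} vanishing to infinite order at a point is trivial, if $F$ is $C^{1,1}$ near the origin; see \cite{Ba} for operators depending on $x$. This hypothesis excludes every nonlinear positively homogeneous operator, and they pointed out that the question is open even for \eqref{pucci}. Moreira dos Santos, Nornberg and Soave \cite{MNS} obtained a UCP for radial solutions, including those of fully nonlinear Lane--Emden systems. We know of no UCP for Pucci's equation in dimension $N\ge3$ that applies without symmetry, apart from the immediate one in regions where the operator is smooth along the solution.

We show that UCP holds for almost all solutions, in the following form.

\begin{defin}\label{def}
Let $u$ solve \eqref{eq} and let $\omega\subset\Omega$ be a domain. We say that $u$ \emph{has the UCP in $\omega$} if every solution $v$ of $F(D^2v)=0$ in $\omega$ that agrees with $u$ on a set of positive measure agrees with $u$ throughout $\omega$.
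\end{defin}

If $\Omega$ is Lipschitz, each $g\in C(\partial\Omega)$ is the trace of a unique solution $u^g\in C(\overline\Omega)$, and $g\mapsto u^g$ is an isometry for the uniform norms.

\begin{teo}\label{Tpucci}
For every $N\ge3$ there is $\delta_N>0$ with the following property. Let $F=\mathcal M^\pm_{\lambda,\Lambda}$ with $0<\lambda<\Lambda\le(1+\delta_N)\lambda$, and let $\Omega$ be a bounded Lipschitz domain. Then, for all $g$ in a dense $G_\delta$ subset of $C(\partial\Omega)$, the solution $u^g$ has the UCP in every subdomain of $\Omega$, and $\det D^2u^g\ne0$ almost everywhere.
\end{teo}

Only $u^g$ is generic here: the competitor $v$ is an arbitrary local solution. Moreover, $\delta_N$ does not depend on the domain or on the data, and no bound on the frequency of either solution is assumed. At the points where $\det D^2u^g\neq0$ the strong form of UCP holds as well, by Lemma \ref{Lsmooth}.

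Theorem \ref{Tpucci} follows from a more general and more precise statement. Let $|X|$ and $X:Y$ denote the Frobenius norm and product. Let $\Sy_0$ be the space of traceless symmetric matrices, and set
\[
d=\dim\Sy_0=\tfrac12N(N+1)-1,\qquad Z=\{X\in\Sy:F(X)=0\}.
\]
We call $X\in Z$ \emph{smooth} if $F$ is $C^\infty$ near $X$. We call it a \emph{corner} if, near $X$,
\begin{equation}\label{corner}
F=G+s|\mu|,\qquad s\in\{-1,1\},
\end{equation}
where $G,\mu$ are $C^\infty$, $\mu(X)=0$, and $DG(X)$, $D\mu(X)$ are linearly independent. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $|F(X)-F(Y)-\tr(X-Y)|\le\eps|X-Y|$ for all $X,Y\in\Sy$.
\item[(H2)] There is a closed set $S\subset Z$ such that every matrix in $Z\setminus S$ is smooth or a corner. Each bounded part of $S$ can be covered by $O(\rho^{2-d})$ balls of radius $\rho$ as $\rho\to0$.
\end{itemize}

\begin{teo}\label{Tmain}
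For every $N\ge 3$ there is $\eps>0$ such that the following holds under {\rm(H1)} and {\rm(H2)}. Let $u$ be any solution of \eqref{eq} in any bounded domain $\Omega$. Then there are solutions $u_A$, $A\in\Sy_0$, with
\[
u_0=u,\qquad \|u_A-u_B\|_{C^1(\overline\Omega)}\le C|A-B|,
\]
such that for Lebesgue almost every $A$:
\begin{enumerate}
\item[(i)] there is a relatively closed set $\Sigma\subset\Omega$, of Hausdorff dimension at most $N-5/4$, such that in $\Omega\setminus\Sigma$ the function $u_A$ is locally $C^{2,1}$ and the points where $D^2u_A$ is not a smooth matrix form a $C^1$ hypersurface;
\item[(ii)] $u_A$ has the UCP in every subdomain of $\Omega$.
\end{enumerate}
\end{teo}

Since the conclusion is local, it gives uniqueness in the Cauchy problem.

\begin{corol}\label{Ccauchy}
Let $u$ be one of the generic solutions in Theorem \ref{Tpucci} or Theorem \ref{Tmain}. Let $\omega\subset\subset\Omega$ be a $C^1$ domain, and let $v\in W^{2,q}(\omega)$, $q>N$, solve the same equation in $\omega$. If $v=u$ and $\partial_\nu v=\partial_\nu u$ on a nonempty open part of $\partial\omega$, then $v\equiv u$ in $\omega$.
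\end{corol}

The central fact behind Theorem \ref{Tmain} is that the Hessians of the family never meet. At every $x\in\Omega$ the map $A\mapsto D^2u_A(x)$ is injective, and its inverse is H\"older continuous with exponent close to one, however degenerate $u$ may be at $x$. This replaces the transversality theorem, which is not available for a nondifferentiable equation. It shows that, for almost every $A$, the set where the linear theory cannot be applied is too small to disconnect a domain.

When the origin is the only singularity of a convex operator, a different argument removes the smallness assumption.

\begin{teo}\label{Tconvex}
Let $F$ be uniformly elliptic, convex or concave, and of class $C^\infty$ in $\Sy\setminus\{0\}$. Let $\Omega$ be a bounded smooth domain with connected boundary. Then, for all $g$ in a dense $G_\delta$ subset of $C(\partial\Omega)$, the set $\{D^2u^g\ne0\}$ is connected and has full measure, and $u^g$ has the UCP in $\Omega$.
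\end{teo}

This applies to the extremal operators $\tr X\pm\kappa|X|$ for all $\kappa\in(0,1)$, and to homogeneous operators arbitrarily close to $\mathcal M^\pm_{\lambda,\Lambda}$ for any $\lambda<\Lambda$; see Example \ref{ex}. None of these is covered by \cite{AS}.

\begin{rmk}
Our results do not settle the question of \cite{AS} as originally posed, which concerns the particular solution $u\equiv0$. We do not know whether the exceptional sets above are empty, nor whether Theorem \ref{Tpucci} holds for all $\lambda<\Lambda$.
\end{rmk}

Several of our tools have known models. The family $u_A$ is built like the principal solutions of Beltrami equations; compare the planar families in \cite{ACFJ}. The iterations follow Caffarelli's perturbation method \cite{CC}, and Lemma \ref{Llower} is a growth lemma in the spirit of \cite{Si}. Counting singular points jointly in space and parameter is familiar from generic regularity for free boundaries \cite{FRS}. The switching set of a two-operator Bellman equation was treated as a free boundary in \cite{AM,CDS}. The duality argument in Lemma \ref{Ldense} is that of Lax \cite{La} and Malgrange \cite{Ma}.

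Section \ref{Sconvex} contains the proof of Theorem \ref{Tconvex}, which shows the role of connectedness in the simplest setting. Theorems \ref{Tpucci} and \ref{Tmain} and Corollary \ref{Ccauchy} are proved in Section \ref{Spucci}. We close with complements and open questions in Section \ref{Sfurther}.

\section{The case of a single singular matrix}\label{Sconvex}

A function $w$ vanishes to infinite order at $x_0$ if $w(x)=O(|x-x_0|^k)$ for every $k$. We use the following \emph{linear UCP} \cite[Theorem 17.2.6]{H}. Suppose that $a$ is Lipschitz and uniformly elliptic, that $b,c$ are bounded, and that $w\in C^2$ solves $a:D^2w+b\cdot Dw+cw=0$ in a domain. If $w$ vanishes to infinite order at a point, then $w\equiv0$.

\begin{lem}\label{Lsmooth}
Let $u,v\in C^{2,\alpha}_{\rm loc}(W)$ solve \eqref{eq} in a domain $W$, and let $D^2u(x)$ be a smooth matrix for every $x\in W$. If $v-u$ vanishes on a set of positive measure, or to infinite order at a point, then $v\equiv u$ in $W$.
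\end{lem}

\begin{proof}
Let $w=v-u$. Let $x_0\in W$ be a density point of $\{w=0\}$, a zero of infinite order, or a limit of interior points of $\{w=0\}$. In each case $D^2w(x_0)=0$. By Schauder theory $u$ and $v$ are then $C^\infty$ near $x_0$, and there
\[
a:D^2w=0,\qquad a=\int_0^1DF(D^2u+tD^2w)\,dt\in C^\infty .
\]
In each case all derivatives of $w$ vanish at $x_0$, so $w=0$ near $x_0$ by the linear UCP. The interior of $\{w=0\}$ is therefore nonempty and closed in $W$.
\end{proof}

In the rest of this section $F$ and $\Omega$ are as in Theorem \ref{Tconvex}. Changing the sign of the solutions if necessary, we take $F$ convex. By the Evans--Krylov theorem \cite{CC}, the map $g\mapsto u^g$ is continuous from $C(\partial\Omega)$ to $C^2_{\rm loc}(\Omega)$. If $g$ is smooth, then $u^g\in C^{2,\alpha}(\overline\Omega)$; see \cite{Kr,SS}.

Fix a smooth $g$, write $u=u^g$, and set
\[
\widehat V=\{x\in\overline\Omega:D^2u(x)\neq0\},\qquad V=\widehat V\cap\Omega,\qquad Lz=DF(D^2u):D^2z\quad\text{in }\widehat V .
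\]
By Schauder theory, $u$ and the coefficients of $L$ are smooth in $\widehat V$, up to $\partial\Omega$.

\begin{lem}\label{Lreach}
Every component $W$ of $V$ has a limit point in $\widehat V\cap\partial\Omega$.
\end{lem}

\begin{proof}
Otherwise $D^2u=0$ on $\partial W$. Differentiating the equation twice in a direction $e$ and using convexity, we find $Lu_{ee}\le0$ in $W$. The maximum principle gives $D^2u\ge0$ in $W$. Since $F(D^2u)=F(0)$, uniform ellipticity forces $D^2u=0$ in $W$, a contradiction.
\end{proof}

\begin{lem}\label{Ldense}
The functions $Lz$, where $z\in C^\infty(\overline\Omega)$ has compact support in $\widehat V$, are dense in $L^N(V)$.
\end{lem}

\begin{proof}
Let $\psi\in L^{N/(N-1)}(V)$ annihilate all of them. Then $L^*\psi=0$ in $V$, so $\psi$ is smooth there. Let $W$ be a component of $V$, and let $B$ be a small ball centered at a point given by Lemma \ref{Lreach}. Extend $L$ to an elliptic operator with smooth coefficients in $B$, and extend $\psi$ by zero to $B\setminus\Omega$.

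The restriction of any $z\in C_c^\infty(B)$ is admissible, so $L^*\psi=0$ in $B$ in the sense of distributions. Hence $\psi$ is smooth in $B$. By the linear UCP it vanishes in $B$, and then in $W$. Thus $\psi=0$, and the Hahn--Banach theorem concludes the proof.
\end{proof}

\begin{lem}\label{Lmeasure}
For every $\gamma>0$ there are smooth data $g'$, arbitrarily close to $g$, such that $|\{D^2u^{g'}=0\}|<3\gamma$.
\end{lem}

\begin{proof}
By convexity, the limit $F_0(X)=\lim_{t\downarrow0}F(tX)/t$ exists. It is uniformly elliptic, so we can choose $c$ such that $Q=\operatorname{diag}(1,0,\dots,0)-cI$ satisfies $F_0(Q)=0$. Note that $Q\neq0$. Fix $\Omega'\subset\subset\Omega$ and a compact set $V'\subset V$ with $|\Omega\setminus\Omega'|<\gamma$ and $|V\setminus V'|<\gamma$.

Given $\eta>0$, take $z$ as in Lemma \ref{Ldense} with $\|Lz+DF(D^2u):Q\|_{L^N(V)}<\eta$, and put
\[
U_t=u+t\big(\tfrac12Qx\cdot x+z\big).
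\]
On $\Omega\setminus V$ we have $D^2U_t=tQ$. As $t\downarrow0$, the functions $F(D^2U_t)/t$ are uniformly bounded. They converge to $Lz+DF(D^2u):Q$ in $V$, and to $F_0(Q)=0$ elsewhere. Hence $\|F(D^2U_t)\|_{L^N(\Omega)}\le\eta t$ for small $t$.

Let $g_t$ be the trace of $U_t$, which is smooth, and let $h=u^{g_t}-U_t$. Then $h=0$ on $\partial\Omega$, and $h$ solves a linear uniformly elliptic equation with right-hand side $-F(D^2U_t)$. We apply the ABP inequality and Lin's estimate \cite[Proposition 7.4]{CC}, which bounds $\|D^2h\|_{L^\delta(\Omega')}$, for some $\delta>0$, in terms of $\|h\|_{L^\infty}$ and the $L^N$ norm of the right-hand side. They give
\[
\|D^2h\|_{L^\delta(\Omega')}\le C\eta t,
\]
with $C,\delta$ independent of $\eta$, $z$ and $t$.

At a point of $\Omega'\setminus V$ where $D^2u^{g_t}=0$ we have $|D^2h|=t|Q|$. The set of such points therefore has measure at most $C\eta^\delta$, which is less than $\gamma$ if $\eta$ was chosen small. Finally, $g_t\to g$ as $t\to0$, so $D^2u^{g_t}\neq0$ on $V'$ for small $t$.
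\end{proof}

\begin{lem}\label{Lconn}
Let $g_B=g+\frac12Bx\cdot x$. For almost every $B\in\Sy$, the set $\{x\in\Omega:D^2u^{g_B}(x)\ne0\}$ is connected.
\end{lem}

\begin{proof}
Let $\nabla^2$ be the intrinsic Hessian on $\partial\Omega$, $T_x$ the tangent space, and ${\rm II}_x$ the second fundamental form. For $w\in C^2(\overline\Omega)$, the form $\nabla^2w(x)-D^2w(x)|_{T_x}$ is a multiple of ${\rm II}_x$. So if $D^2u^{g_B}(x)=0$ at some $x\in\partial\Omega$, then
\[
\nabla^2g(x)+B|_{T_x}=t\,{\rm II}_x\quad\text{for some }t\in\R .
\]
The map $B\mapsto B|_{T_x}$ is onto and has an $N$-dimensional kernel. The triples $(x,t,B)$ satisfying this equation thus form a smooth manifold of dimension $2N$. Since $N\geq3$, we have $2N\le\dim\Sy$. By Sard's theorem, almost every $B$ occurs in at most countably many triples.

For such a $B$, define $\widehat V$ and $V$ using $u^{g_B}$. The set $\widehat V\cap\partial\Omega$ is the complement of a countable set in a connected manifold of dimension at least two, so it is connected. By Lemma \ref{Lreach}, $\widehat V$ is a connected manifold with boundary. Its interior $V$ is then connected too.
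\end{proof}

\begin{proof}[Proof of Theorem \ref{Tconvex}]
Let $\mathcal G_j$ be the set of $g\in C(\partial\Omega)$ such that $D^2u^g\neq0$ on some compact connected set $E\subset\Omega$ with $|\Omega\setminus E|<1/j$. This set is open.

To see that it is dense, approximate a given datum by a smooth one, and use Lemma \ref{Lmeasure} to obtain $|\{D^2u^g=0\}|<1/j$. This inequality is an open condition on $g$. By Lemma \ref{Lconn} we may therefore also make $\{D^2u^g\ne0\}$ connected, and we then exhaust it by compact connected sets.

For $g\in\bigcap_j\mathcal G_j$, the open set $\{D^2u^g\ne0\}$ has a component of full measure, and hence no other. Lemma \ref{Lsmooth} and continuity give the UCP in $\Omega$.
\end{proof}

\section{UCP for Pucci's operators and related equations}\label{Spucci}

Throughout this section we assume (H1), and from Subsection \ref{sscorner} on also (H2). The number $\eps$ will be decreased finitely many times, always depending only on $N$. We fix
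\begin{equation}\label{exponents}
m=8N,\qquad \eta=\frac{7}{48d},\qquad \theta=1-\frac{8\eta}{7},\qquad\text{so that}\quad \theta d=d-\frac16 .
\end{equation}
We use the averaged norms
\[
\|f\|_{r,x}=\Big(\frac1{|B_r|}\int_{B_r(x)}|f|^m\Big)^{1/m},\qquad \|f\|_r=\|f\|_{r,0}.
\]
Note that $\|f\|_r\le (R/r)^{1/8}\|f\|_R$ for $r\le R$. Let $\mathcal N$ be the Newtonian potential, with $\Delta\mathcal Nf=f$. The Calder\'on--Zygmund inequality reads
\begin{equation}\label{CZ}
\|D^2\mathcal Nf\|_{L^m(\R^N)}\le C_0\|f\|_{L^m(\R^N)} .
\end{equation}

Strong $W^{2,q}_{\rm loc}$ solutions with $q>N$ are viscosity solutions \cite{CCKS}. For small $\eps$, viscosity solutions in $B_1$ satisfy the Cordes--Nirenberg type estimate
\begin{equation}\label{reg}
\|u\|_{C^{2,7/8}(B_{1/2})}\le C\|u\|_{L^\infty(B_1)} .
\end{equation}
We recall the reason. The Dirichlet problem in a ball with smooth data has a $W^{2,m}$ solution, by contraction. The interior $W^{2,m}$ estimate holds for strong solutions of $|\Delta w|\le\eps|D^2w|$, by the proof of \cite[Theorem 9.11]{GT}. Approximating the boundary values and using the comparison principle, we get $u\in W^{2,m}_{\rm loc}$. The same estimate for difference quotients gives a $W^{3,m}_{\rm loc}$ bound, and Morrey's inequality gives \eqref{reg}. In particular, locally uniform convergence of solutions implies convergence in $C^2_{\rm loc}$.

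\subsection{A family of solutions whose Hessians never meet}

The first lemma says that an almost harmonic function that is close to a quadratic at one scale cannot lose its Hessian quickly at smaller scales.

\begin{lem}\label{Llower}
There are $\sigma\in(0,1/4]$ and $c>0$, depending only on $N$, such that the following holds for small $\eps$. If $M\in\Sy$ and $w\in W^{2,m}(B_1)$ satisfy
\[
|\Delta w|\le\eps\big(|D^2w|+|M||x|\big),\qquad \|D^2w-M\|_1\le\sigma|M|,
\]
then $\|D^2w\|_r\ge c\,r^\eta|M|$ for all $r\in(0,1]$.
\end{lem}

\begin{proof}
The function $H=w-\mathcal N(1_{B_1}\Delta w)$ is harmonic in $B_1$, and \eqref{CZ} gives $\|D^2(w-H)\|_1\le3C_0\eps|M|$. If $3C_0\eps\le\sigma$, then $\|D^2H-M\|_1\le2\sigma|M|$. Put $M'=D^2H(0)$. For $\tau\le1/2$, the mean value property and interior estimates yield
\[
|M'-M|\le2\sigma|M|,\qquad \|D^2w-M'\|_\tau\le\big(C_1\tau\sigma+3C_0\eps\tau^{-1/8}\big)|M| .
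\]
Choose first $\tau$ with $C_1\tau\le1/4$, then $\sigma\le1/4$ with $1-2\sigma\ge\tau^\eta$, and then $\eps$ with $3C_0\eps\tau^{-1/8}\le\sigma/4$. We obtain
\[
\|D^2w-M'\|_\tau\le\tfrac\sigma2|M|\le\sigma|M'|,\qquad |M'|\ge\tau^\eta|M|\ge\tau|M| .
\]
Thus $\tau^{-2}w(\tau x)$ and $M'$ satisfy the hypotheses again. By iteration, $\|D^2w\|_{\tau^k}\ge\frac34\tau^{k\eta}|M|$ for all $k\geq 0$, which implies the lemma.
\end{proof}

\begin{prop}\label{Pfamily}
Let $u$ solve \eqref{eq}. There are solutions $u_A$, $A\in\Sy_0$, with $u_0=u$ and $\|u_A-u_B\|_{C^1(\overline\Omega)}\le C|A-B|$, which have the following property. For every compact $E\subset\Omega$ and every $R>0$ there is a constant $C$ such that
\begin{equation}\label{sep}
|A-B|\le C\,|D^2u_A(x)-D^2u_B(x)|^\theta\qquad\text{for all }x\in E,\ |A|,|B|\le R .
\end{equation}
\end{prop}

\begin{proof}
By scaling, we may assume $\Omega\subset B_1$. The function $\Phi=F-\tr$ is $\eps$-Lipschitz. We extend functions in $L^m(\Omega)$ by zero. If $C_0\eps\le1/2$, the map
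\[
f\longmapsto\Phi(D^2u)-\Phi(D^2u+A+D^2\mathcal Nf)
\]
is a contraction of $L^m(\Omega)$ with constant $1/2$. No integrability of $D^2u$ is needed for this. Its fixed point $f_A$ satisfies
\begin{equation}\label{fA}
f_0=0,\qquad \|f_A-f_B\|_{L^m}\le2\eps|\Omega|^{1/m}|A-B| .
\end{equation}
Define $w_A=\frac12Ax\cdot x+\mathcal Nf_A$ in $\R^N$, and $u_A=u+w_A$ in $\Omega$. Since $\Delta w_A=f_A$, almost everywhere in $\Omega$ we have
\[
F(D^2u_A)=\Delta u+f_A+\Phi(D^2u_A)=\Delta u+\Phi(D^2u)=0 .
\]
So $u_A$ is a solution. The $C^1$ bound follows from \eqref{fA}, because $m>N$.

Now let $w=w_A-w_B$ and $\delta=|A-B|>0$. The fixed point equations give $|\Delta w|\le\eps|D^2w|$ in the whole of $\R^N$. By \eqref{CZ} and \eqref{fA}, for every $x$,
\[
\|D^2w-(A-B)\|_{1,x}\le2C_0\eps\delta\le\sigma\delta .
\]
Hence Lemma \ref{Llower} applies around every point. On the other hand, by \eqref{reg}, $D^2w$ is bounded in $C^{7/8}$ near $E$, uniformly for $|A|,|B|\le R$. For $x\in E$ and $r\le r_0(E)$ it follows that
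\[
c\,r^\eta\delta\le\|D^2w\|_{r,x}\le|D^2w(x)|+Cr^{7/8}.
\]
Take $r=c'\delta^{1/(7/8-\eta)}$ with $c'$ small. The last term is absorbed, and we get $|D^2w(x)|\ge c''\delta^{1/\theta}$.
\end{proof}

\subsection{Expansion at the switching set}\label{sscorner}

We next describe an arbitrary solution near a point where its Hessian is a corner. We need one step of approximation by harmonic cubics, and a family of exact solutions that can take their place. A \emph{cubic form} is a homogeneous polynomial of degree three, and $|p|$ denotes a fixed norm on such forms.

\begin{lem}\label{Lstep}
There are $\rho\in(0,1/2)$ and $C$, depending only on $N$, such that the following holds for small $\eps$. If $w\in C^{2,7/8}(\overline B_1)$ satisfies
\[
D^2w(0)=0,\qquad\|D^2w\|_1\le1,\qquad|\Delta w|\le\eps(|D^2w|+|x|),
\]
then there is a harmonic cubic form $p$ with $|p|\le C$ and $\|D^2(w-p)\|_\rho\le\frac12\rho^{7/4}$.
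\end{lem}

\begin{proof}
Define $H$ as in Lemma \ref{Llower}. Then $\|D^2(w-H)\|_1\le2C_0\eps\leq 1$, so the derivatives of $D^2H$ are bounded in $B_{1/2}$. Let $M=D^2H(0)$ and $t=\sqrt\eps$. For some $C_2\ge1$,
\[
\|D^2w-M\|_t\le Ct+2C_0\eps t^{-1/8}\le C_2t .
\]
If $|M|\ge C_2t/\sigma$, then Lemma \ref{Llower} applies to $t^{-2}w(tx)$. This contradicts $D^2w(x)=O(|x|^{7/8})$, since $\eta<7/8$. Hence $|M|\le C\sqrt\eps$.

Let $p$ be the cubic term in the Taylor series of $H$ at the origin. Then
\[
\|D^2(w-p)\|_\rho\le C\big(\rho^2+\sqrt\eps+\eps\rho^{-1/8}\big).
\]
It remains to choose first $\rho$ and then $\eps$.
\end{proof}

Let $Y$ be a corner. With the notation of \eqref{corner}, put $a=DG(Y)$ and $b=D\mu(Y)$. The tangent operator
\[
F_Y(X)=\lim_{t\downarrow0}\frac{F(Y+tX)}t=a:X+s\,|b:X|
\]
satisfies (H1). Testing with $\pm X$ shows that $|a-I|\le\eps$ and $|b|\le\eps$.

\begin{lem}\label{Lmodel}
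To each harmonic cubic form $p$ one can associate a positively $3$-homogeneous function $P[p]\in C^{2,1}_{\rm loc}(\R^N)$ with $P[0]=0$, $|D^3P[p]|\le C|p|$ a.e., $F_Y(D^2P[p])=0$, and
\begin{equation}\label{model}
\big|D^2\big(P[p]-P[p']-(p-p')\big)(x)\big|\le C\eps|p-p'||x| .
\end{equation}
Here $C=C(N)$. Moreover, $b:D^2P[p](x)=\xi\cdot x-s\beta|\xi\cdot x|$ for some $\xi\in\R^N$ and $|\beta|\le1/2$.
\end{lem}

\begin{proof}
For a cubic form $q$, define $\xi=\xi(q)$ by $b:D^2q=\xi\cdot x$. The linear map $q\mapsto\xi$ has norm at most $C\eps$. Set
\[
E_\xi(x)=\frac{|\xi\cdot x|^3}{6\,a\xi\cdot\xi},\qquad \beta(\xi)=\frac{b\xi\cdot\xi}{a\xi\cdot\xi},
\]
both being zero if $\xi=0$. Then $|\beta|\le2\eps$, and
\[
D^2E_\xi(x)=\frac{\xi\otimes\xi}{a\xi\cdot\xi}\,|\xi\cdot x| .
\]
By homogeneity, $\xi\mapsto D^2E_\xi(x)$ is $C|x|$-Lipschitz and $\xi\mapsto\beta(\xi)\xi$ is $C\eps$-Lipschitz.

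For $P=q-sE_\xi$ we have $b:D^2P=\xi\cdot x-s\beta|\xi\cdot x|$, whose absolute value is $|\xi\cdot x|-s\beta\,\xi\cdot x$. The terms containing $|\xi\cdot x|$ therefore cancel in $F_Y(D^2P)$, and
\[
F_Y(D^2P)=a:D^2q-\beta(\xi)\,\xi\cdot x .
\]
Take $q=p+|x|^2(\zeta\cdot x)/(2N+4)$ with $\zeta\in\R^N$, so that $\Delta q=\zeta\cdot x$. The equation $F_Y(D^2P)=0$ becomes an identity between linear functions:
\[
\zeta\cdot x=(I-a):D^2q+\beta(\xi)\,\xi\cdot x .
\]
Its right-hand side is $C\eps$-Lipschitz in $(p,\zeta)$. So it has a unique solution $\zeta(p)$, which is $C\eps$-Lipschitz in $p$ and vanishes at $p=0$. The corresponding $P=P[p]$ has all the required properties.
\end{proof}

Fix a corner $X_0$ and a small ball $\mathcal O\subset\Sy\setminus S$ centered at it. We require that, in a neighborhood of $\overline{\mathcal O}$, \eqref{corner} holds and $G,\mu$ are two of the coordinates of a smooth chart. The corners in $\mathcal O$ form the $(d-1)$-dimensional manifold $\{G=\mu=0\}$, and all other matrices of $Z\cap\mathcal O$ are smooth.

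\begin{prop}\label{Pexp}
Let $u$ be a solution in $B_{2R}(x_0)$, $R\le1$, with $D^2u\in\mathcal O$ and $[D^2u]_{C^{7/8}}\le K_0$. Set $\phi=\mu(D^2u)$. For each zero $y\in B_R(x_0)$ of $\phi$ there are $\xi_y\in\R^N$ and $|\beta_y|\le1/2$ such that, whenever $y+z\in B_R(x_0)$,
\begin{gather}
|D^2u(y+z)-D^2u(y)|\le C|z|,\label{lip}\\
\big|\phi(y+z)-\xi_y\cdot z+s\beta_y|\xi_y\cdot z|\,\big|\le C|z|^{3/2}.\label{exp}
\end{gather}
The constant $C$ depends only on $N$, $R$, $K_0$, $G$ and $\mu$.
\end{prop}

\begin{proof}
Assume $y=0$. Put $Y=D^2u(0)$ and $\tilde u=u-\frac12Yx\cdot x$. Taylor's formula for $G$ and $\mu$ gives $|F_Y(D^2\tilde u)|\le C|D^2\tilde u|^2\le C_3|x|^{7/4}$. Since $F_Y$ satisfies (H1), for every $p$ we have
\begin{equation}\label{ineq}
|\Delta(\tilde u-P[p])|\le\eps|D^2(\tilde u-P[p])|+C_3|x|^{7/4}.
\end{equation}

Let $r_k=\rho^kR$. We construct harmonic cubic forms $p_k$, starting from $p_0=0$, such that
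\begin{equation}\label{ind}
\|D^2(\tilde u-P[p_k])\|_{r_k}\le Kr_k^{7/4},\qquad |p_{k+1}-p_k|\le CKr_k^{3/4}.
\end{equation}
Fix $K\ge C_3/\eps$ so large that the first inequality holds for $k=0$. Suppose it holds for some $k$. By \eqref{ineq}, Lemma \ref{Lstep} applies to
\[
w(x)=K^{-1}r_k^{-15/4}(\tilde u-P[p_k])(r_kx)
\]
and provides a form $p$. Put $p_{k+1}=p_k+Kr_k^{3/4}p$. By \eqref{model},
\[
\|D^2(\tilde u-P[p_{k+1}])\|_{r_{k+1}}\le\tfrac12Kr_{k+1}^{7/4}+C\eps Kr_k^{3/4}r_{k+1}\le Kr_{k+1}^{7/4},
\]
provided $C\eps\le\frac12\rho^{3/4}$. This condition involves only $N$, and \eqref{ind} follows.

The forms $p_k$ converge to some $p_\infty$ with $|p_\infty-p_k|\le Cr_k^{3/4}$. Hence $T=D^2(\tilde u-P[p_\infty])$ satisfies $\|T\|_r\le Cr^{7/4}$ for $r\le R$. Its $C^{7/8}$ seminorm is also bounded. For $|z|=r\le R/2$, averaging over $B_{r^2}(z)\subset B_{2r}$ gives
\[
|T(z)|\le\|T\|_{r^2,z}+Cr^{7/4}\le(2/r)^{1/8}\|T\|_{2r}+Cr^{7/4}\le Cr^{3/2}.
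\]
For larger $|z|$ this bound is immediate. It implies \eqref{lip}. Since $\phi(z)=b:D^2\tilde u(z)+O(|z|^2)$, the last assertion of Lemma \ref{Lmodel} gives \eqref{exp}.
\end{proof}

\begin{defin}
The \emph{singular set} $\Sigma(u)$ of a solution $u$ consists of the points $y$ at which either $D^2u(y)\in S$, or $D^2u(y)$ is a corner and $\xi_y=0$.
\end{defin}

This does not depend on the representation \eqref{corner}. Indeed, $\xi_y=0$ means $\phi(y+z)=o(|z|)$, and on $Z$ the quantity $|\mu|=|G|$ is locally comparable to the distance from the set of corners.

\begin{lem}\label{Lclosed}
If solutions $u_j$ converge locally uniformly to $u$, and $y_j\in\Sigma(u_j)$ converge to $y\in\Omega$, then $y\in\Sigma(u)$. In particular, $\Sigma(u)$ is closed in $\Omega$.
\end{lem}

\begin{proof}
We have $D^2u_j(y_j)\to D^2u(y)$. Suppose $D^2u(y)\notin S$. Since smooth matrices form an open subset of $Z$, the matrix $D^2u(y)$ is a corner. For large $j$, Proposition \ref{Pexp} applies to $u_j$ in a fixed ball around $y$, with uniform constants. It gives $|\mu(D^2u_j(x))|\le C|x-y_j|^{3/2}$. Passing to the limit, we find $\xi_y=0$.
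\end{proof}

\begin{lem}\label{Lgraph}
Let $D^2u(y)$ be a corner. Then $u$ is $C^{2,1}$ near $y$. Suppose also that $\xi_y\cdot e>0$ for a unit vector $e$, and consider the cylinder
\[
\mathcal C=\{y+z+he:\ z\perp e,\ |z|<r,\ |h|<t\}.
\]
For every small $t$, and every $r$ small enough depending on $t$, the zero set of $\phi$ in $\mathcal C$ is a $C^1$ graph over the whole base, with $\phi>0$ above it and $\phi<0$ below it.
\end{lem}

\begin{proof}
Let $x$ be close to $y$ with $\phi(x)\neq0$. Let $y'$ be a nearest zero of $\phi$, and $\delta=|x-y'|$. In $B_\delta(x)$ the function $u$ is smooth, and $DF(D^2u):D^2(\partial_iu)=0$, with coefficients uniformly bounded in $C^{7/8}$. By \eqref{lip}, $\partial_iu$ differs there from an affine function by $O(\delta^2)$. Schauder's estimate gives $|D^3u(x)|\le C$. Splitting any segment at its first and last zero of $\phi$ and using \eqref{lip} between them, we conclude that $D^2u$ is Lipschitz near $y$.

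By \eqref{exp}, at every zero $y'$ near $y$,
\[
\phi(y'+z)-\phi(y'-z)=2\xi_{y'}\cdot z+O(|z|^{3/2}).
\]
As $\phi$ is Lipschitz, two such zeros satisfy $|\xi_{y'}-\xi_{y''}|\le C(|y'-y''|/h+h^{1/2})$ for all small $h>0$. So $\xi$ is continuous on the zero set, and $\xi_{y'}\cdot e>0$ near $y$.

By \eqref{exp} again, on each line parallel to $e$ the function $\phi$ passes strictly from negative to positive at every zero near $y$. Hence there is at most one such zero on each line. For small $t$ we have $\pm\phi(y\pm te)>0$, and these signs persist on nearby lines, so there is exactly one. The zero set is therefore a continuous graph. It is $C^1$, because $\xi$ is continuous and $|\xi_{y'}\cdot(y''-y')|\le C|y''-y'|^{3/2}$ for any two zeros.
\end{proof}

\subsection{Continuation across the switching set}

The following criterion holds for all solutions. It involves only the singular set of $u$, because a competitor inherits the regularity of $u$ as the continuation advances.

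\begin{prop}\label{Pucp}
If $\mathcal H^{N-1}(\Sigma(u))=0$, then $D^2u$ is a smooth matrix almost everywhere, and $u$ has the UCP in every subdomain $\omega\subset\Omega$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{Lgraph}. Let $v$ be a solution in $\omega$ that agrees with $u$ on a set of positive measure, and let $W$ be the interior of $\{u=v\}$. By the first assertion and Lemma \ref{Lsmooth}, $W\neq\emptyset$.

A relatively closed $\mathcal H^{N-1}$-null set does not disconnect a domain, so $\omega\setminus\Sigma(u)$ is connected and dense in $\omega$. It thus suffices to show that every $y\in\overline W\cap(\omega\setminus\Sigma(u))$ belongs to $W$. At such a point $D^2v(y)=D^2u(y)$. If this matrix is smooth, Lemma \ref{Lsmooth} applies in a ball around $y$.

Suppose that it is a corner. Define $\phi^u=\mu(D^2u)$ and $\phi^v=\mu(D^2v)$ near $y$ with the same $\mu$, and let $\xi^u_y\neq0$ and $\xi^v_y$ be the vectors from Proposition \ref{Pexp}. Apply Lemma \ref{Lgraph} to $u$ with $e=\xi^u_y/|\xi^u_y|$. The graph $\Gamma=\{\phi^u=0\}$ divides the cylinder $\mathcal C$ into the two domains $\mathcal C^\pm=\{\pm\phi^u>0\}$. The open set $W$ meets one of them, say $\mathcal C^+$; the other case is symmetric. By Lemma \ref{Lsmooth}, $v=u$ in $\mathcal C^+$, and so $\phi^v=\phi^u$ on $\mathcal C^+\cup\Gamma$.

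Comparing the expansions \eqref{exp} of $\phi^u$ and $\phi^v$ at the points $y+he$, $h\downarrow0$, we get $\xi^v_y\cdot e>0$. After shrinking $\mathcal C$, Lemma \ref{Lgraph} applies there to both solutions. The zero set of $\phi^v$ is then a graph containing $\Gamma$, so it equals $\Gamma$, and $\phi^v<0$ in $\mathcal C^-$.

Thus in $\mathcal C^-$ both functions solve the equation given by the smooth operator $F^-=G-s\mu$. Their difference $w=v-u$ satisfies
\[
a(x):D^2w=0,\qquad a(x)=\int_0^1DF^-(D^2u+tD^2w)\,dt .
\]
This equation holds in all of $\mathcal C$, since $D^2w=0$ on $\mathcal C^+\cup\Gamma$. The matrix $a(x)$ is Lipschitz because $u,v\in C^{2,1}(\mathcal C)$. It is uniformly elliptic near $y$ because $|a(y)-I|\le2\eps$. The linear UCP gives $w=0$ near $y$, that is, $y\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Take the family of Proposition \ref{Pfamily}. By Lemmas \ref{Lclosed} and \ref{Lgraph} and Proposition \ref{Pucp}, it is enough to prove that $\Sigma(u_A)$ has dimension at most $N-5/4$ for almost every $A$. Write $\Sigma(u_A)=\Sigma^1_A\cup\Sigma^2_A$, where $\Sigma^1_A=\{D^2u_A\in S\}$ and $\Sigma^2_A$ is the remainder. Note that $(x,A)\mapsto D^2u_A(x)$ is continuous.

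We work in products $Q\times\mathcal A$ of a closed cube in $\Omega$ and a closed ball in $\Sy_0$. For $i=1$ we allow any such product. For $i=2$ we allow those on which Proposition \ref{Pexp} applies to all $u_A$, $A\in\mathcal A$, with the same $\mathcal O$, the same ball $B_R(x_0)\supset Q$, and the same $K_0$. In either case, countably many allowed products cover $\{(x,A):x\in\Sigma^i_A\}$. Fix one of them.

We claim that, for every closed cube $Q'\subset Q$ of small side $r$,
\begin{equation}\label{prob}
\big|\{A\in\mathcal A:\Sigma^i_A\cap Q'\neq\emptyset\}\big|\le Cr^{5/4}.
\end{equation}
The set on the left is closed, by continuity and Lemma \ref{Lclosed}. Let $x'$ be the center of $Q'$. By \eqref{sep}, the set of $A\in\mathcal A$ for which $D^2u_A(x')$ lies in a given ball of radius $h$ has diameter at most $Ch^\theta$. By \eqref{exponents}, its measure is at most $Ch^{d-1/6}$.

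If $\Sigma^1_A$ meets $Q'$, then $D^2u_A(x')$ is within distance $Cr^{7/8}$ of a fixed bounded part of $S$. By (H2), it lies in one of $Ch^{2-d}$ fixed balls of radius $h=Cr^{7/8}$. The measure in \eqref{prob} is then at most $Ch^{11/6}\le Cr^{5/4}$.

If $\Sigma^2_A$ meets $Q'$, then \eqref{exp} gives $|G|=|\mu|\le Cr^{3/2}$ at the matrix $D^2u_A(x')$. Since $G,\mu$ are two of $d+1$ coordinates, this matrix lies in one of $Ch^{1-d}$ fixed balls of radius $h=Cr^{3/2}$. The measure is then at most $Ch^{5/6}\le Cr^{5/4}$. This proves \eqref{prob}.

Let $n_k(A)$ be the number of dyadic subcubes of $Q$ of generation $k$ that meet $\Sigma^i_A$. Summing \eqref{prob} over these subcubes, we obtain
\[
\int_{\mathcal A}2^{-k(N-5/4)}n_k(A)\,dA\le C .
\]
By Fatou's lemma, the lower limit of the integrand is finite for almost every $A\in\mathcal A$. For these $A$ we have $\mathcal H^{N-5/4}(\Sigma^i_A\cap Q)<\infty$. Taking the countable union completes the proof.
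\end{proof}

\begin{proof}[Proof of Theorem \ref{Tpucci}]
We normalize $F=\tr X\pm\kappa\sum_i|e_i|$. Since $\sum_i|e_i|$ is a norm bounded by $\sqrt N|X|$, (H1) holds when $\kappa\sqrt N\le\eps$. This determines $\delta_N$.

To check (H2), let $S=\{X\in Z:\dim\ker X\ge2\}$. A matrix of rank at most $N-2$ is described by an $(N-2)$-dimensional subspace and a symmetric form on it. So each bounded part of $S$ lies in a smooth image of a compact subset of a manifold of dimension
\[
2(N-2)+\tfrac12(N-2)(N-1)=d-2 .
\]
This gives the covering property. Invertible matrices in $Z$ are smooth. Near a matrix with a one-dimensional kernel, the eigenvalue $e_*$ closest to zero is a smooth function, and so is the sum of the absolute values of the others. Thus \eqref{corner} holds with $\mu=\kappa e_*$. Here $D\mu$ has rank one and $DG$ is positive definite, so the matrix is a corner.

Let $\mathcal G=\{g\in C(\partial\Omega):\mathcal H^{N-1}(\Sigma(u^g))=0\}$. By Proposition \ref{Pucp}, the conclusions of the theorem hold for $g\in\mathcal G$. The preceding proof, applied to $u=u^g$ with $A$ small, shows that $\mathcal G$ is dense.

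Finally, let $E_j$ be an increasing exhaustion of $\Omega$ by compact sets. Let $\mathcal G_j$ be the set of $g$ for which $\Sigma(u^g)\cap E_j$ can be covered by finitely many open balls whose radii satisfy $\sum r_i^{N-1}<1/j$. Each $\mathcal G_j$ is open by Lemma \ref{Lclosed}, and $\mathcal G=\bigcap_j\mathcal G_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ccauchy}]
Let $B\subset\subset\Omega$ be a small ball centered on the given part of $\partial\omega$. Extend $v$ by $u$ in $B\setminus\omega$. The traces of the two functions and of their gradients agree, so the extension is a strong $W^{2,q}_{\rm loc}$ solution in the domain $\omega\cup B$. It coincides with $u$ on an open set, and hence everywhere.
\end{proof}

\section{Further discussion and open problems}\label{Sfurther}

We first record two other classes of operators covered by the theorems.

\begin{example}[Finitely many controls]
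Let $F(X)=\min_i\max_j\tr(A_{ij}X)$, with finitely many matrices satisfying $|A_{ij}-I|\le\eps$. Suppose that any set of at most three distinct ones among them is linearly independent. Then (H1) holds. Let $S$ be the part of $Z$ where at least three of the distinct linear forms vanish; it lies in finitely many subspaces of dimension $d-2$. Near any other point of $Z$, the operator is one linear form, or the maximum or minimum of two. Hence (H2) holds, and Theorem \ref{Tmain} applies without any convexity.
\end{example}

\begin{example}[Arbitrary ellipticity]\label{ex}
Given $\kappa\in(0,1)$, take $\delta>0$ with $\kappa(1+N\delta)<1$, and set
\[
F(X)=\tr X\pm\kappa\,n(X),\qquad n(X)=\tr\sqrt{X^2+\delta^2|X|^2I}.
\]
The function $n$ is a symmetric norm of the eigenvalues, hence a norm on $\Sy$. It is smooth away from the origin, and $n(X)\le(1+N\delta)\tr X$ for $X\ge0$. So $F$ is uniformly elliptic and Theorem \ref{Tconvex} applies. As $\delta\to0$, these homogeneous operators converge to the normalized operators \eqref{pucci}.
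\end{example}

The main difficulty in Theorem \ref{Tmain} is that one exceptional set must serve for all competitors. For a competitor fixed in advance, such as $v\equiv0$, Proposition \ref{Pfamily} gives more, and (H2) is not needed.

\begin{prop}
Assume {\rm(H1)} with $\eps=\eps(N)$ small. Let $u,v$ solve \eqref{eq}, and let $u_A$ be the family of Proposition \ref{Pfamily}. Then the set $\{x\in\Omega:D^2u_A(x)=D^2v(x)\}$ has measure zero for all but countably many $A$, and is empty for almost every $A$.
\end{prop}

\begin{proof}
By \eqref{sep} these sets are pairwise disjoint, which gives the first assertion. For the second, cover a compact subset of $\Omega$ by $Cr^{-N}$ cubes of side $r$. By \eqref{reg} and \eqref{sep}, the parameters $|A|\le R$ whose set meets a given cube lie in a ball of radius $Cr^{7\theta/8}$. The total measure of these balls is at most $Cr^{7\theta d/8-N}$. This tends to zero with $r$, since $\frac78(d-\frac16)>N$ for $N\ge3$.
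\end{proof}

Closeness to the Laplacian is used both in the separation estimate \eqref{sep} and in the expansion at corners. The latter is false without it. Indeed, Fern\'andez-Real \cite{FR} constructed two-operator Bellman equations in $\R^4$ with homogeneous solutions of any degree between two and three, for which \eqref{lip} fails. Those singularities are isolated, however, and so they do not disconnect any domain. Together with Theorem \ref{Tconvex}, this suggests the following statement, which we have not been able to prove.

\begin{conjecture}
Theorem \ref{Tpucci} holds for all $0<\lambda<\Lambda$.
\end{conjecture}

\begin{thebibliography}{99}\small

\bibitem{AM} J. Andersson and H. Mikayelyan, The zero level set for a certain weak solution, with applications to the Bellman equations, \emph{Trans. Amer. Math. Soc.} 365 (2013).

\bibitem{AS} S. N. Armstrong and L. Silvestre, Unique continuation for fully nonlinear elliptic equations, \emph{Math. Res. Lett.} 18 (2011); arXiv:1102.1673.

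\bibitem{ACFJ} K. Astala, A. Clop, D. Faraco and J. J\"a\"askel\"ainen, Manifolds of quasiconformal mappings and the nonlinear Beltrami equation, arXiv:1412.4046.

\bibitem{Ba} A. Banerjee, A note on the unique continuation property for fully nonlinear elliptic equations, \emph{Commun. Pure Appl. Anal.} 14 (2015).

\bibitem{BN} L. Bers and L. Nirenberg, On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications, in \emph{Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali}, Cremonese, Rome, 1955.

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.

\bibitem{CCKS} L. Caffarelli, M. G. Crandall, M. Kocan and A. \'Swi\c{e}ch, On viscosity solutions of fully nonlinear equations with measurable ingredients, \emph{Comm. Pure Appl. Math.} 49 (1996).

\bibitem{CDS} L. Caffarelli, D. De Silva and O. Savin, Two-phase anisotropic free boundary problems and applications to the Bellman equation in 2D, \emph{Arch. Ration. Mech. Anal.} 228 (2018); arXiv:1604.04499.

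\bibitem{FR} X. Fern\'andez-Real, Bellman equations with sub-Lipschitz Hessians, arXiv:2607.11618.

\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, Generic regularity of free boundaries for the obstacle problem, \emph{Publ. Math. IH\'ES} 132 (2020).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Kr} N. V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 47 (1983).

\bibitem{La} P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, \emph{Comm. Pure Appl. Math.} 9 (1956).

\bibitem{Ma} B. Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, \emph{Ann. Inst. Fourier} 6 (1956).

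\bibitem{Mi} K. Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients, \emph{Arch. Ration. Mech. Anal.} 54 (1974).

\bibitem{MNS} E. Moreira dos Santos, G. Nornberg and N. Soave, On unique continuation principles for some elliptic systems, arXiv:1909.07948.

\bibitem{Pl} A. Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, \emph{Bull. Acad. Polon. Sci.} 11 (1963).

\bibitem{SS} L. Silvestre and B. Sirakov, Boundary regularity for viscosity solutions of fully nonlinear elliptic equations, \emph{Comm. Partial Differential Equations} 39 (2014).

\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983).

\end{thebibliography}

\end{document}
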